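\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\title[Thin sets in $\SL_n(\Z)$]{Thin sets in $\SL_n(\Z)$:\\ Approaching the Cohen--Serre bound}
\author{Claude}
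\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the integer matrices of norm at most $T$ in a thin subset of $\SL_n(\Q)$, where $n\geq3$. We prove unconditionally that they form a proportion $O(T^{-1/2+1/n+\eps})$ of all elements of $\SL_n(\Z)$ of this size. No saving larger than $T^{-1/2}$ is possible in general. In particular, the optimal exponent in Hilbert's irreducibility theorem for $\SL_n(\Z)$ tends to $\frac12$ as $n\to\infty$, whereas the exponents obtained in earlier work tend to zero.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's irreducibility theorem says that the specializations at which an irreducible polynomial becomes reducible are rare. Its standard quantitative form is due to Cohen \cite{Coh} and Serre \cite[Ch.\ 3]{Se}: among the points of $\Z^d$ of norm at most $T$, the proportion lying in a given thin set is $O(T^{-1/2}\log T)$. The points whose first coordinate is a square show that the exponent $\frac12$ is best possible. We refer to \cite{BPW} for later developments.

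The same question can be asked for an arithmetic group. Corvaja \cite{Cor} proved a qualitative irreducibility theorem for Zariski dense subgroups of linear algebraic groups. For elements produced by a random walk there are quantitative results of Rivin \cite{Ri}, of Jouve, Kowalski and Zywina \cite{JKZ}, and of Bary-Soroker and Garzoni \cite{BSG}.

In this paper we consider $\Gamma:=\SL_n(\Z)$, with $n\geq3$, ordered by the operator norm $\|\cdot\|$. By a theorem of Duke, Rudnick and Sarnak \cite{DRS}, there are $\asymp T^{n^2-n}$ elements of norm at most $T$. A subset $\Omega$ of $\SL_n(\Q)$ is \emph{thin} if it is covered by finitely many sets of the following two types. The first is $W(\Q)$, where $W\subsetneq\SL_n$ is Zariski closed. The second is $\pi(W(\Q))$, where $W$ is a geometrically irreducible variety over $\Q$ and $\pi:W\to\SL_n$ is dominant and generically finite of degree at least two. We write
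$$N(\Omega;T):=\#\{\gamma\in\Gamma\cap\Omega:\|\gamma\|\leq T\},$$
and we let $\theta_n$ be the supremum of those $\theta$ for which $N(\Omega;T)\ll_{\Omega}T^{n^2-n-\theta}$ holds for every thin set $\Omega$. The analogue of the Cohen--Serre theorem would be the equality $\theta_n=\frac12$. It does not follow from the theorem for $\Z^d$: although the first $n-1$ rows of $\gamma$ range over a box, the last row is not an algebraic function of them.

Gorodnik and Nevo \cite{GN} combined the large sieve with a uniform spectral gap to obtain a power saving for the set of matrices with non-generic Galois group. Their method applies to any thin set, but the resulting lower bound for $\theta_n$ decays like a negative power of $n$. The reason is that the relative error term supplied by the spectral gap is at best $T^{-n/2}$, and this has to compete with the $q^{n^2-1}$ residue classes modulo $q$. To our knowledge, no positive lower bound for $\theta_n$ independent of $n$ has been recorded. Our main theorem gives a bound within $1/n$ of the best possible one. Throughout the paper we put
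\begin{equation}\label{kappa}
m:=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad \kappa_n:=\frac m{2(m+1)}=\frac12-\frac1{2\lceil n/2\rceil}.
\end{equation}

\begin{theorem}\label{main}
Fix $n\geq3$ and $\eps>0$, and let $\Omega\subset\SL_n(\Q)$ be thin. Then, for $T\geq2$,
$$N(\Omega;T)\ll_{\Omega,\eps}T^{n^2-n-\kappa_n+\eps}.$$
\end{theorem}

Thus $\kappa_3=\kappa_4=\frac14$, $\kappa_5=\kappa_6=\frac13$ and $\kappa_7=\kappa_8=\frac38$. In Appendix \ref{app} we check that $\theta_n\leq\frac12$. This determines the optimal exponent asymptotically.

\begin{corollary}
For $n\geq3$ we have $\frac12-\frac1n\leq\theta_n\leq\frac12$. In particular $\theta_n\to\frac12$ as $n\to\infty$.
\end{corollary}

\begin{remark}
The characteristic polynomial of the generic element of $\SL_n$ has Galois group $S_n$, and the specializations with a smaller group form a thin set \cite[\S3.3]{Se}. So the proportion of $\gamma\in\Gamma$ with $\|\gamma\|\leq T$ and Galois group different from $S_n$ is $O(T^{-\kappa_n+\eps})$.
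\end{remark}

Theorem \ref{main} is a consequence of a sieve bound in which the local conditions are arbitrary. We write $G_q:=\SL_n(\Z/q\Z)$.

\begin{theorem}\label{sieve}
Fix $n\geq3$ and $c,\eps>0$, and let $\mathcal P$ be a set of primes of positive lower density. For each $p\in\mathcal P$ let $\Omega_p\subset G_p$ satisfy $|\Omega_p|\leq(1-c)|G_p|$. Then, for $T\geq2$,
$$\#\{\gamma\in\Gamma:\|\gamma\|\leq T,\ \gamma\bmod p\in\Omega_p\text{ for all }p\in\mathcal P\}\ll T^{n^2-n-\kappa_n+\eps}.$$
The implied constant depends only on $n$, $c$, $\eps$ and $\mathcal P$.
\end{theorem}

The main work is a variance estimate for the distribution of $\Gamma$ in residue classes (Theorem \ref{variance}). We count with a smooth weight whose Fourier transform on $G_q$ is a matrix coefficient of $\SL_n(\R)$, and we sort the representations of $G_q$ by their \emph{rank}. This notion is due to Howe \cite{Ho1,Ho2}. It was developed for general linear groups by Scaramuzzi \cite{Sc} and, over finite fields, by Gurevich and Howe \cite{GH} and Guralnick, Larsen and Tiep \cite{GLT}. Representations of rank $j$ have $j$ times the spectral gap which is available in general (for the latter, see \cite{Oh}). We split each matrix coefficient into two factors, at a point depending on $j$. One factor is bounded by the spectral gap, and the other by counting lattice points, in the spirit of Sarnak and Xue \cite{SX}.

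\begin{remark}
The closest earlier result to Theorem \ref{variance} is the optimal lifting theorem for $\SL_n(\Z)\to G_q$ of Assing and Blomer \cite{AB} and Jana and Kamber \cite{JK}. It rests on a density theorem for automorphic forms and on bounds for Eisenstein series, neither of which we use. It is plausible that this deeper input would increase $\kappa_n$ by an amount of order $n^{-2}$, but we have not carried this out.
\end{remark}

\begin{remark}
We do not prove that $\theta_n=\frac12$ for any fixed $n$. Our sieve would need moduli of size $T$ for this, and for such moduli there are more residue classes than matrices.
\end{remark}

\section{Preliminaries}

Let $G:=\SL_n(\R)$, with the Haar measure giving $\Gamma\backslash G$ volume one. We denote the singular values of $g\in G$ by $\sigma_1(g)\geq\dots\geq\sigma_n(g)$. Let $A^+$ be the set of matrices $a=\mathrm{diag}(a_1,\dots,a_n)\in G$ with $a_1\geq\dots\geq a_n>0$. For $a\in A^+$ and $X\geq1$ we define
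$$\delta(a):=\prod_{i<j}\frac{a_i}{a_j}=\prod_{i<n}a_i^{2(n-i)},\qquad Y(a):=\frac{a_{n-1}}{a_n},\qquad d_X:=\mathrm{diag}(X,\dots,X,X^{1-n}).$$
Note that $\delta(d_X)=X^{n^2-n}$. If $X^n\leq Y(a)$, then $ad_X^{-1}\in A^+$ and $Y(ad_X^{-1})=Y(a)/X^n$.

The modulus $q$ is always square-free. Implied constants may depend on $n$, on $\eps$, and on fixed compact sets and test functions. They never depend on $q$, on elements of $A^+$, or on a representation.

\subsection{The weight function}

\begin{lemma}\label{volumes}
Let $\cC\subset G$ be a compact neighbourhood of the identity. For $a\in A^+$ and $g\in G$ we have
$$\vol(\cC\cap a\cC a^{-1})\asymp\delta(a)^{-1},\qquad \#(g\Gamma\cap\cC a\cC)\ll\delta(a).$$
\end{lemma}

\begin{proof}
Conjugation by $a$ multiplies the $(i,j)$ entry of a matrix by $a_i/a_j$. For small $\cC$ the first claim therefore follows on using exponential coordinates. This gives the lower bound for all $\cC$. For the upper bound, cover $\cC$ by finitely many translates $g_i\mathcal U$ of a small symmetric neighbourhood $\mathcal U$. Each set $g_i\mathcal U\cap ag_j\mathcal Ua^{-1}$ lies in a left translate of $\mathcal U^2\cap a\mathcal U^2a^{-1}$.

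For the second claim, take $\mathcal U$ so small that the sets $\gamma\mathcal U$, $\gamma\in\Gamma$, are disjoint. If $g\gamma\in\cC a\cC$, then all elements of $g\gamma\mathcal U$ have singular values $\sigma_i\asymp a_i$. The set of such elements has volume $O(\delta(a))$, because Haar measure has density proportional to $\prod_{i<j}\sinh\log(\sigma_i/\sigma_j)$ in Cartan coordinates.
\end{proof}

Fix a nonnegative $f\in C_c^\infty(G)$ with $f(g)=1$ whenever $\|g^{\pm1}\|\leq4$. For $a\in A^+$ our weight is
$$w_a(\gamma):=\int_Gf(x)f(\gamma^{-1}xa)\,dx\qquad(\gamma\in\Gamma).$$

\begin{lemma}\label{weight}
We have $w_a\geq0$ and $W_a:=\sum_{\gamma}w_a(\gamma)\ll1$. If $\frac12\leq\sigma_i(\gamma)/a_i\leq2$ for all $i$, then $w_a(\gamma)\gg\delta(a)^{-1}$.
\end{lemma}

\begin{proof}
For any $\phi\in C_c(G)$, the discreteness of $\Gamma$ gives
\begin{equation}\label{bounded}
\sum_{\gamma\in\Gamma}|\phi(\gamma^{-1}g)|\ll_\phi1
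\end{equation}
uniformly in $g$. Hence $W_a\ll1$. For the last claim write $\gamma=kadk'$, with $k,k'\in\SO(n)$ and $d$ diagonal with entries in $[\frac12,2]$. Let $\cC=\{g:\|g^{\pm1}\|\leq2\}$. If $x=ky$ with $y\in\cC\cap a\cC a^{-1}$, then $\gamma^{-1}xa=k'^{-1}d^{-1}(a^{-1}ya)$, so the integrand equals one. Now apply Lemma \ref{volumes}.
\end{proof}

The quantity to be estimated is the variance
$$\cV(q;a):=|G_q|\sum_{x\in G_q}\bigg|\sum_{\gamma\equiv x\bmod q}w_a(\gamma)-\frac{W_a}{|G_q|}\bigg|^2.$$
Since $\Gamma\to G_q$ is onto, we regard unitary representations $\rho$ of $G_q$ as representations of $\Gamma$. Put $\rho(w_a):=\sum_\gamma w_a(\gamma)\rho(\gamma)$. Plancherel's formula reads
\begin{equation}\label{plancherel}
\cV(q;a)=\sum_{\rho\neq1}\dim\rho\cdot\|\rho(w_a)\|_{\HS}^2,
\end{equation}
where $\rho$ runs over the nontrivial irreducible representations of $G_q$ and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

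\subsection{Induced representations}

Let $(\rho,V)$ be a finite-dimensional unitary representation of $G_q$. Let $\cH_\rho$ be the Hilbert space of functions $F:G\to V$ which satisfy $F(\gamma g)=\rho(\gamma)F(g)$ and are square-integrable over $\Gamma\backslash G$. The group $G$ acts unitarily on $\cH_\rho$ by $R(y)F(g):=F(gy)$, and we write $R(h):=\int_Gh(y)R(y)\,dy$. For $\phi\in C_c(G)$ define $J_\phi:V\to\cH_\rho$ by
$$J_\phi v(g):=\sum_{\gamma\in\Gamma}\phi(\gamma^{-1}g)\rho(\gamma)v.$$
By \eqref{bounded} we have $\|J_\phi\|\ll_\phi1$. If $\phi$ is smooth, then $DJ_\phi=J_{D\phi}$ for every left-invariant differential operator $D$. Unfolding gives $\langle F,J_fv\rangle=\int_Gf(x)\langle F(x),v\rangle\,dx$, and therefore
\begin{equation}\label{coefficient}
\rho(w_a)=J_f^*R(a)J_f.
\end{equation}

The next lemma inserts two smoothing operators at any chosen point of this matrix coefficient.

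\begin{lemma}\label{split}
Fix $s\in\mathbb N$. There is a finite list of quadruples $(\phi,\phi',h,h')$, with $\phi,\phi'\in C_c^\infty(G)$, $h\in C_c(G)$ and $h'\in C_c^s(G)$, such that for all $\rho$ and all $b,d\in A^+$,
$$\|\rho(w_{bd})\|_{\HS}\leq\sum_{(\phi,\phi',h,h')}\|J_{\phi'}^*R(b)R(h')\|\cdot\|R(h)R(d)J_\phi\|_{\HS}.$$
\end{lemma}

\begin{proof}
Let $r\geq2$. Multiply $\max(t,0)^{r-1}$ by a smooth cutoff equal to one near $0$, and integrate by parts. This gives real functions $\chi_0,\chi_1\in C_c^{r-2}(\R)$, supported as near to $0$ as we please, such that $u(0)=\int\chi_0u+\int\chi_1u^{(r)}$ for all $u\in C^r(\R)$. We apply this identity successively along elements $Z_1,\dots,Z_l$ of the Lie algebra. For any sufficiently differentiable vector $F$ we get
\begin{equation}\label{parametrix}
F=\sum_{e\in\{0,1\}^l}\int_{\R^l}\prod_{i=1}^l\chi_{e_i}(t_i)\,R\big(\exp(t_1Z_1)\cdots\exp(t_lZ_l)\big)Z_l^{re_l}\cdots Z_1^{re_1}F\,dt.
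\end{equation}

By \eqref{coefficient} we have $\langle\rho(w_{bd})v,v'\rangle=\langle F,F'\rangle$, where $F=R(d)J_fv$ and $F'=R(b^{-1})J_fv'$. Take $r=s+2n^2$. Apply \eqref{parametrix} to $F$ with the standard basis of the upper triangular matrices of trace zero, and to $F'$ with the standard basis of the strictly lower triangular matrices. The first basis consists of eigenvectors of $\mathrm{Ad}(d^{-1})$ and the second of eigenvectors of $\mathrm{Ad}(b)$, and all the eigenvalues lie in $(0,1]$. So the derivatives which occur are $DF=cR(d)J_{Df}v$ and $D'F'=c'R(b^{-1})J_{D'f}v'$, with $c,c'\in(0,1]$.

Now move all group elements to the first argument of the inner product. The two bases together form a basis of the Lie algebra, so the resulting product of exponentials is a coordinate system near the identity. We find that $\rho(w_{bd})$ is a sum of operators
$$cc'\,J_{D'f}^*R(b)R(h_0)R(d)J_{Df},$$
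where the finitely many triples $(D,D',h_0)$ are independent of $\rho$, $b$ and $d$, and $h_0\in C_c^{r-2}(G)$. Finally, apply \eqref{parametrix} to the function $h_0$ under right translation, with $2$ in place of $r$ and with a basis of the whole Lie algebra. This writes $h_0$ as a finite sum of convolutions $h'*h$ with $h'\in C_c^s(G)$ and $h\in C_c(G)$. Since $R(h'*h)=R(h')R(h)$, the lemma follows.
\end{proof}

\subsection{Representations of small rank}

For disjoint sets $I,J\subset\{1,\dots,n\}$, let $U_{I,J}$ be the abelian group of matrices $u(x)=1+x$ with $x$ supported on $I\times J$. Over $\R$, or over $\Z/q\Z$, we identify its characters with $I\times J$ matrices in the usual way. Let $U$ denote the group $U_{I,J}$ in which $I=\{1,\dots,\lfloor n/2\rfloor\}$ and $J$ is the complement of $I$.

The \emph{rank} $\rk\rho_p$ of an irreducible representation $\rho_p$ of $G_p$ is the largest rank of a character of $U(\F_p)$ occurring in it. An irreducible representation of $G_q$ has the form $\rho=\bigotimes_{p\mid q}\rho_p$, and we put $\rk\rho:=\max_p\rk\rho_p$. The conjugates of $U(\F_p)$ generate $G_p$, so only the trivial representation has rank zero.

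The \emph{level} of $\rho_p$ is the least $j$ such that $\rho_p$ occurs in the permutation representation on $j$-tuples of vectors in $\F_p^n$. We need the following result.

\begin{theorem}[Guralnick, Larsen and Tiep {\cite[\S9]{GLT}}; see also \cite{GH}]\label{level}
An irreducible representation of $\SL_n(\F_p)$ of rank $j<\lfloor n/2\rfloor$ has level $j$.
\end{theorem}

For $1\leq j\leq n$, let $\cX_j$ be the set of $j\times n$ matrices which form the first $j$ rows of an element of $G_q$, with the action $\gamma\cdot\eta:=\eta\gamma^{-1}$. For $j<n$ these are the matrices of rank $j$ modulo every $p\mid q$. For $j=n$, the space $\ell^2(\cX_n)$ is the regular representation.

\begin{lemma}\label{multiplicity}
Let $\rho$ be an irreducible representation of $G_q$ of rank $j$, where $1\leq j<m$. Then $\rho$ occurs in $\ell^2(\cX_j)$ with a multiplicity $\mu_\rho$ satisfying $\dim\rho\ll q^{j(n-j)+\eps}\mu_\rho$.
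\end{lemma}

\begin{proof}
When $q=p$, every orbit of $G_p$ on $j\times n$ matrices is an equivariant image of $\cX_j$. So $\ell^2(\cX_j)$ contains all irreducible representations of level at most $j$. (Row vectors and column vectors give the same permutation character.) Theorem \ref{level} and the Chinese remainder theorem now show that $\mu_\rho\geq1$ for any $q$.

The group $H=\mathrm{GL}_j(\Z/q\Z)$ acts freely on $\cX_j$ from the left, and commutes with $G_q$. The number $\nu$ of its orbits is a product of cardinalities of Grassmannians, so $\nu\ll q^{j(n-j)+\eps}$. Choose an irreducible representation $\tau$ of $H$ such that $\rho\otimes\tau$ occurs in $\ell^2(\cX_j)$. Then $\dim\tau\leq\mu_\rho$, and $\dim\rho$ is at most the multiplicity of $\tau$, which is $\nu\dim\tau$.
\end{proof}

\section{The spectral gap in $\cH_\rho$}

In this section we bound the first factor in Lemma \ref{split}. Fix $k$ with $1\leq k\leq m$, so that $n\geq2k+1$. For disjoint $I,J$ with $|I|,|J|\geq k$, consider the projection-valued measure describing the action of $U_{I,J}(\R)$ on $\cH_\rho$. Let $P_{I,J}$ be the projection attached to the set of matrices of rank less than $k$. The following two lemmas are forms of Howe's principles that rank is pure and is the same at all places \cite{Ho1,Ho2,Sc}. We include proofs in our setting.

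\begin{lemma}\label{pure}
The projection $P=P_{I,J}$ is independent of $(I,J)$ and commutes with $R(G)$.
\end{lemma}

\begin{proof}
Suppose that $I\subset I'$ and $J\subset J'$, with $I'$ and $J'$ disjoint, and let $\Pi$ be the projection-valued measure of $U_{I',J'}(\R)$. Restricting a character to $U_{I,J}(\R)$ amounts to taking its $I\times J$ block. Hence $P_{I,J}-P_{I',J'}=\Pi(B)$, where $B$ is the set of matrices of rank at least $k$ whose $I\times J$ block has rank less than $k$.

The connected group $K=\SO(I')\times\SO(J')$ normalizes $U_{I',J'}(\R)$, and $R(y)\Pi(B)R(y)^{-1}=\Pi(yB)$ for $y\in K$. Let $C$ be a matrix of rank at least $k$. By the singular value decomposition, some element of the $K$-orbit of $C$ has a nonzero $k\times k$ minor inside $I\times J$. This minor is a real analytic function on $K$, so $\{y\in K:C\in yB\}$ has measure zero. By Fubini's theorem,
$$\int_K\|\Pi(B)R(y)^{-1}F\|^2\,dy=\int_K\|\Pi(yB)F\|^2\,dy=0\qquad(F\in\cH_\rho).$$
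The first integrand is continuous in $y$, and so $\Pi(B)=0$.

It now suffices to consider pairs with $|I|=|J|=k$. By what we have shown, $P_{I,J}$ is unchanged when an index of $I$ or $J$ is replaced by an unused index. Since $n\geq2k+1$, any two such pairs are joined by a sequence of these moves. The common projection commutes with every $U_{I,J}(\R)$, and these groups generate $G$.
\end{proof}

\begin{lemma}\label{vanish}
If $\rho$ is irreducible and $\rk\rho\geq k$, then $P=0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{pure}, the space $P\cH_\rho$ contains a nonzero function $F=R(h)F_0$ with $h\in C_c(G)$ and $F_0\in P\cH_\rho$. This function is continuous. It also satisfies $|F(g)|\ll_F\|g\|^{O(1)}$ by the Cauchy--Schwarz inequality, since the fibres of the map $g\cdot\mathrm{supp}\,h\to\Gamma\backslash G$ have size $\ll_h\|g\|^{O(1)}$.

Fix $g\in G$. The function $x\mapsto F(u(x)g)$ on $U(\R)$ is periodic modulo $q$. Let $c_C\in V$ be its Fourier coefficient at $e^{2\pi i\langle C,x\rangle/q}$, where $C$ is an integer matrix. We claim that $c_C=0$ if $\rk C\geq k$. Choose a Schwartz function $\omega$ such that $\xi\mapsto\int\omega(x)e^{2\pi i\langle\xi,x\rangle}dx$ equals one at $C/q$, and vanishes at all other matrices with entries in $q^{-1}\Z$ and at all real matrices of rank less than $k$. The operator $\int\omega(x)R(u(x))\,dx$ annihilates $R(g)F\in P\cH_\rho$. Thus
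$$\int\omega(x)F(yu(x)g)\,dx=0$$
for almost all $y\in G$. By the growth bound the left-hand side is continuous in $y$, and at $y=1$ it equals $c_C$. This proves the claim.

Since $\rk\rho\geq k$, some character $\overline C$ of $U(\Z/q\Z)$ occurs in $\rho$ and has rank at least $k$ modulo a prime $p\mid q$. Let $V'\neq0$ be its eigenspace. The projection of $F(u(x)g)$ to $V'$ has Fourier coefficients only at matrices $C\equiv\overline C\bmod q$. All of these have rank at least $k$, so this projection vanishes identically. Hence $F(g)\perp V'$ for all $g\in G$. But the values of $F$ span a nonzero $\Gamma$-invariant subspace of $V$, which must be $V$. This is a contradiction.
\end{proof}

\begin{proposition}\label{gap}
There is an $s=s(n)$ with the following property. Fix $\phi'\in C_c^\infty(G)$ and $h'\in C_c^s(G)$. If $1\leq k\leq m$ and $\rho$ is irreducible with $\rk\rho\geq k$, then for $b\in A^+$ we have
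$$\|J_{\phi'}^*R(b)R(h')\|\ll Y(b)^{-k/2+\eps}.$$
\end{proposition}

\begin{proof}
Take $I=\{n-k,\dots,n\}$ and $J=\{1,\dots,k\}$, and let $S\cong\SL_{k+1}(\R)$ be the subgroup of $G$ acting on the coordinates in $I$. By Lemma \ref{vanish}, the projection-valued measure of $U_{I,J}(\R)$ is carried by the $(k+1)\times k$ matrices of rank $k$. These form a single $S$-orbit, with stabilizer isomorphic to $\R^k$. By Mackey's imprimitivity theorem \cite{Ma}, the restriction $R|_S$ is induced from this abelian subgroup. It is therefore weakly contained in $L^2(S)$.

For such representations, Cowling, Haagerup and Howe \cite{CHH} proved that
$$|\langle R(y)F,F'\rangle|\leq\Xi(y)(d_Fd_{F'})^{1/2}\|F\|\,\|F'\|\qquad(y\in S).$$
Here $\Xi$ is the Harish-Chandra function of $S$, and $d_F$ is the dimension of the span of the $\SO(I)$-orbit of $F$. Summing over isotypic components gives
$$\langle R(y)F,F'\rangle\ll\Xi(y)\|F\|_s\|F'\|_s,$$
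where $\|\cdot\|_s$ is a Sobolev norm for the action of $\SO(I)$, of an order $s$ depending only on $n$.

Write $b=yz$, where $y\in S$ is positive diagonal and $z$ commutes with $S$. For $F_0\in\cH_\rho$ and $v\in V$ take $F=R(z)R(h')F_0$ and $F'=J_{\phi'}v$. Then $\|F\|_s=\|R(h')F_0\|_s\ll\|F_0\|$ and $\|F'\|_s\ll|v|$. Finally, Harish-Chandra's bound gives
$$\Xi(y)\ll\prod_{n-k\leq i<j\leq n}(b_i/b_j)^{-1/2+\eps/k}\leq Y(b)^{-k/2+\eps}$$
for small $\eps$, on keeping only the $k$ factors with $j=n$.
\end{proof}

\section{The variance $\cV(q;a)$}

We turn to the second factor in Lemma \ref{split}. For fixed $h,\phi\in C_c(G)$ put
$$E_X(\rho):=\|R(h)R(d_X)J_\phi\|_{\HS}^2.$$
This quantity is nonnegative, and additive over direct sums of representations. For a permutation representation it is a count of lattice points. We write $N(\Lambda,X)$ for the number of points of length at most $X$ in a lattice $\Lambda\subset\R^n$.

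\begin{lemma}\label{moment}
Fix $C\geq1$. For $\eta\in\cX_j$ let $L_\eta:=\{x\in\Z^n:\eta x\equiv0\bmod q\}$. Then
$$\int_{\Gamma\backslash G}\sum_{\eta\in\cX_j}N(g^{-1}L_\eta,Cq^{j/n})^{n-1}\,dg\ll_C|\cX_j|.$$
\end{lemma}

\begin{proof}
The lattice $L_\eta$ has index $q^j$ in $\Z^n$, and $L_{\gamma\cdot\eta}=\gamma L_\eta$. So $(\eta,g)\mapsto q^{-j/n}g^{-1}L_\eta$ is a $G$-equivariant map from $\Gamma\backslash(\cX_j\times G)$ to the space of unimodular lattices. It carries the natural measure to $|\cX_j|$ times the unique invariant probability measure. For this measure the function $\Lambda\mapsto N(\Lambda,C)$ lies in $L^r$ for every $r<n$ (see \cite[\S3]{EMM}).
\end{proof}

\begin{lemma}\label{energy}
Let $1\leq j\leq n$ and $X=q^{j/n}$. Then $E_X(\ell^2(\cX_j))\ll|\cX_j|\,q^{-j(n-1)}$.
\end{lemma}

\begin{proof}
We have $R(h)R(d_X)J_\phi=J_\psi$, where $\psi(g):=\int_Gh(y)\phi(gyd_X)\,dy$. Let $\cC$ be a sufficiently large compact set. If $\psi(g)\neq0$, then $g^{-1}\in\cC d_X\cC$. Moreover, the integrand is supported on a left translate of $\cC\cap d_X\cC d_X^{-1}$. Lemma \ref{volumes} therefore gives
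\begin{equation}\label{psi}
\psi(g)\ll X^{-(n^2-n)}=q^{-j(n-1)},\qquad\sum_{\gamma\in\Gamma}|\psi(\gamma^{-1}g)|\ll1.
\end{equation}
We compute the Hilbert--Schmidt norm in the standard basis of $\ell^2(\cX_j)$. The number of $\eta$ with $\gamma\cdot\eta=\gamma'\cdot\eta$ equals the number of $\eta$ with $\eta(\gamma-\gamma')=0$, as one sees on replacing $\eta$ by $\eta\gamma$. Hence
\begin{equation}\label{expand}
E_X(\ell^2(\cX_j))\leq\int_{\Gamma\backslash G}\sum_\gamma|\psi(\gamma^{-1}g)|\sum_{\eta\in\cX_j}\ \sum_{\gamma':\,\eta(\gamma-\gamma')=0}|\psi(\gamma'^{-1}g)|\,dg.
\end{equation}

Fix $g$, $\gamma$ and $\eta$ with $\psi(\gamma^{-1}g)\neq0$. We count the $\gamma'$ which contribute. The matrices $M=g^{-1}\gamma$ and $M'=g^{-1}\gamma'$ lie in $\cC d_X\cC$. Each column of $M'-M$ belongs to $g^{-1}L_\eta$ and has length at most $CX$, for a constant $C$. Also $\sigma_1(M')\cdots\sigma_{n-1}(M')\gg X^{n-1}$, so some $n-1$ columns of $M'$ span a parallelepiped of volume $\gg X^{n-1}$. There are at most $nN(g^{-1}L_\eta,CX)^{n-1}$ possibilities for the positions and values of these columns.

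The columns of $M'$ form a basis of $g^{-1}\Z^n$ with determinant one. So two choices of the remaining column differ by an integer combination of the other $n-1$ columns. This combination has length $O(X)$, and its coefficients are $O(1)$ by Cramer's rule. Thus $O(N(g^{-1}L_\eta,CX)^{n-1})$ matrices $\gamma'$ contribute. We insert this and \eqref{psi} into \eqref{expand}, and apply Lemma \ref{moment}.
\end{proof}

Combining the two factors gives our variance estimate.

\begin{theorem}\label{variance}
Fix $\eps>0$. Let $a\in A^+$ and $Y=Y(a)$. For square-free $q$ with $q^{n+1}\leq Y$ we have
$$\cV(q;a)\ll Y^\eps\bigg(\frac{q^{n+1}}Y+q^{n-1}\Big(\frac{q^n}Y\Big)^m\bigg).$$
\end{theorem}

\begin{proof}
We split \eqref{plancherel} according to the rank of $\rho$. In each range we use Lemma \ref{split} with $d=d_X$ and $b=ad_X^{-1}$, for a suitable $X\leq q$. It suffices to treat one of the finitely many quadruples in that lemma.

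First let $1\leq j<m$, and take $X=q^{j/n}$. By Lemmas \ref{multiplicity} and \ref{energy}, and since $|\cX_j|\leq q^{jn}$,
$$\sum_{\rk\rho=j}\dim\rho\cdot E_X(\rho)\ll q^{j(n-j)+\eps}E_X(\ell^2(\cX_j))\ll q^{j(n-j+1)+\eps}.$$
Here $Y(b)=Y/q^j$. By Proposition \ref{gap} with $k=j$, the representations of rank $j$ contribute
$$\ll Y^\eps q^{j(n-j+1)}\Big(\frac{q^j}Y\Big)^j=Y^\eps\Big(\frac{q^{n+1}}Y\Big)^j\leq Y^\eps\,\frac{q^{n+1}}Y.$$

For the representations of rank at least $m$ take $X=q$. Lemma \ref{energy} with $j=n$ gives
$$\sum_\rho\dim\rho\cdot E_q(\rho)=E_q(\ell^2(\cX_n))\ll q^{n^2-1}q^{-n(n-1)}=q^{n-1}.$$
Now $Y(b)=Y/q^n$, and Proposition \ref{gap} with $k=m$ bounds their contribution by $O(Y^\eps q^{n-1}(q^n/Y)^m)$.
\end{proof}

We can now prove the results of the introduction. The sieve is a second moment argument of the kind used in Heath-Brown's square sieve \cite{HB}.

\begin{proof}[Proof of Theorem \ref{sieve}]
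The singular values of a matrix in $G$ of norm at most $T$ lie in $[T^{1-n},T]$. We divide the matrices to be counted into $O((\log T)^n)$ classes, according to the dyadic intervals containing their singular values. Let $\mathcal A$ be a nonempty class, and let $a\in A^+$ consist of the singular values of one of its members. Put $Y=Y(a)$ and $z=Y^{\kappa_n/n}$. We claim that
\begin{equation}\label{class}
|\mathcal A|\ll\delta(a)Y^{-\kappa_n/n+\eps}.
\end{equation}

Lemma \ref{weight} gives $|\mathcal A|\ll\delta(a)$, so we may assume that $z$ is large. The number $L$ of primes $p\in\mathcal P$ with $p\leq z$ is then $\gg z/\log z$. For such $p$ define
$$t_p:=\mathbf 1_{\Omega_p}-|\Omega_p|/|G_p|.$$
This function on $G_p$ has mean zero, is bounded by one in absolute value, and is at least $c$ on $\Omega_p$. By Lemma \ref{weight},
$$|\mathcal A|L^2\ll\delta(a)\sum_{\gamma\in\Gamma}w_a(\gamma)\bigg(\sum_{p\in\mathcal P,\ p\leq z}t_p(\gamma)\bigg)^2.$$
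We expand the square. The terms with $p=p'$ contribute at most $LW_a\ll L$ to the sum over $\gamma$. If $p\neq p'$ and $q=pp'$, then $t_pt_{p'}$ has mean zero on $G_q=G_p\times G_{p'}$. So the Cauchy--Schwarz inequality gives
$$\bigg|\sum_\gamma w_a(\gamma)t_p(\gamma)t_{p'}(\gamma)\bigg|\leq\cV(q;a)^{1/2}.$$
Put $Q=z^2$, so that $q\leq Q$. By \eqref{kappa} we have $Y=Q^{n+n/m}$, where $n/m>2$. Hence
$$\frac{q^{n+1}}Y\leq Q^{1-n/m}\leq Q^{-1},\qquad q^{n-1}\Big(\frac{q^n}Y\Big)^m\leq Q^{-1},$$
and Theorem \ref{variance} shows that $\cV(q;a)^{1/2}\ll Y^\eps/z$. It follows that $|\mathcal A|\ll\delta(a)(L^{-1}+Y^\eps z^{-1})$, which proves \eqref{class}.

Finally, $Y=a_1\cdots a_{n-2}a_{n-1}^2\leq T^n$, and
$$\delta(a)Y^{-\kappa_n/n}=a_{n-1}^{2-2\kappa_n/n}\prod_{i\leq n-2}a_i^{2(n-i)-\kappa_n/n}\leq T^{n^2-n-\kappa_n},$$
because every exponent is positive and $a_i\leq T$. Summing over the classes completes the proof.
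\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may treat separately each of the finitely many sets covering $\Omega$. For a set $W(\Q)$ of the first type, the reduction of $\Gamma\cap W(\Q)$ modulo $p$ has $O_W(|G_p|/p)$ elements. So Theorem \ref{sieve} applies with $\mathcal P$ the set of all large primes.

Consider a set $\pi(W(\Q))$ of the second type. At the cost of a set of the first type, we may replace $W$ by the normalization of $\SL_n$ in the function field of $W$. Then $\pi$ is finite, and it extends to a finite morphism over $\Z[1/\ell]$ for some integer $\ell\geq1$. A rational point of $W$ lying over a point of $\Gamma$ is therefore integral at every $p\nmid\ell$. Hence $\Gamma\cap\pi(W(\Q))$ reduces into $\Omega_p:=\pi(W(\F_p))$. By \cite[\S3.6]{Se}, there are a number field and a constant $c>0$ such that $|\Omega_p|\leq(1-c)|G_p|$ for all large primes $p$ which split completely in that field. These primes have positive density, and Theorem \ref{sieve} applies again.
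\end{proof}

\appendix
\section{The limit of the exponent}\label{app}

The set $\Omega^{\square}$ of matrices in $\SL_n(\Q)$ whose upper left entry is a square is thin, since it comes from the double cover $y^2=g_{11}$. The following bound shows that $\theta_n\leq\frac12$.

\begin{proposition}
For $n\geq3$ and large $T$ we have $N(\Omega^{\square};T)\gg T^{n^2-n-1/2}$.
\end{proposition}

\begin{proof}
It is enough to construct this many matrices of norm $O(T)$, and we do so row by row. For the first row take $(y^2,x_2,\dots,x_n)$, with all entries in $[T,2T]$ and $\gcd(x_2,x_3)=1$. There are $\gg T^{n-1/2}$ choices.

Suppose that $i\leq n-2$ rows have been chosen, that they have length $O(T)$, and that they form a basis of a primitive sublattice $L\subset\Z^n$ of covolume $\gg T^i$. Let $L'$ be the orthogonal projection of $\Z^n$ to $L^\perp$. It has rank $n-i\geq2$ and covolume $\ll T^{-i}$, and it is generated by vectors of length at most one. So it has a reduced basis $b_1,\dots,b_{n-i}$ with $|b_l|\ll1$. Consider the vectors $\sum_lx_lb_l$ with integers $x_l\in[T/|b_l|,2T/|b_l|]$ and $\gcd(x_1,x_2)=1$. They are primitive in $L'$, they have length $\asymp T$, and there are $\gg T^n$ of them. Each lifts to a vector in $\Z^n$ of length $O(T)$, which we take as the next row. The hypotheses then hold with $i+1$ in place of $i$.

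When $n-1$ rows have been chosen, $L'$ has rank one. A lift of length $O(T)$ of the appropriate generator completes the matrix to an element of $\Gamma$. In total we obtain $\gg T^{n-1/2}T^{n(n-2)}=T^{n^2-n-1/2}$ matrices.
\end{proof}

\end{document}
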